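\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=.75in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GT}{\mathbb{GT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ed}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\title{The Airy point process as edge fluctuations of tensor products of representations of $U(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decompose a tensor product of large irreducible representations of $U(N)$, and choose a component with probability proportional to its dimension. We prove that the first rows of its highest weight converge to the Airy point process, on the scale $N^{1/3}$. This holds for any number of factors under a regularity condition at the edge. In particular it covers the Littlewood--Richardson measure of two factors.

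The proof treats tensoring as a step of a quantum random walk. After this step, the Casimir element of $\mathcal{U}_q(\mathfrak{gl}_N)$ is a combination of Casimir elements of smaller rank, which gives the exact asymptotics of one exponential moment. A comparison with last passage percolation gives a matching lower bound, and the two together determine the limit.
\end{abstract}

\section{Introduction}

The Airy point process describes the largest eigenvalues of many random matrices and the longest rows of many random Young diagrams. One basic source of random diagrams is the tensor product of two irreducible representations $V_\lambda,V_\mu$ of $U(N)$. If $c_{\lambda\mu}^\kappa$ are the Littlewood--Richardson coefficients, then
\begin{equation}\label{LR}
\PP(\kappa)=\frac{c_{\lambda\mu}^{\kappa}\dim V_\kappa}{\dim V_\lambda\,\dim V_\mu}
\end{equation}
is a probability measure on highest weights. It is the discrete counterpart of the spectrum of $A+UBU^*$, where $U$ is a Haar unitary. When the rows of $\lambda$ and $\mu$ have length of order $N$, the global behavior of $\kappa$ is well understood. A law of large numbers was proved in \cite{BG1} (see also \cite{CNS}, and \cite{Bi2} for longer rows), and a central limit theorem in \cite{BG2}.

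For $A+UBU^*$ the local statistics are also known, in the bulk \cite{CL} and at the edge \cite{JP}, by comparison with Dyson Brownian motion. No such comparison is available for \eqref{LR}, and the measure has no known determinantal structure. Gorin \cite{G} found the bulk statistics after restricting the product to a subgroup $U(\theta N)$ with $\theta<1$. The closest earlier work is that of Ahn \cite{A}. He obtained the Airy point process for tensor products under a condition which requires, roughly, that there be sufficiently many factors or that the subgroup be sufficiently small. To our knowledge, the edge behavior of \eqref{LR} itself has remained open for general $\lambda$ and $\mu$.

This paper shows that the edge of \eqref{LR} is given by the Airy point process. The main result, Theorem \ref{Main}, allows any number of factors, with or without restriction to a subgroup. Its hypothesis is that an explicit function of one real variable has a critical point. With two or more factors, this is automatic when the particle density of each factor is bounded away from $0$ and $1$ near its right end, or vanishes there like a square root. For example, if $\lambda=\mu=(N-1,N-2,\ldots,0)$, then
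$$
\frac{\kappa_1-(\frac12+\sqrt2)N}{2^{-7/6}N^{1/3}}
$$
converges to the GUE Tracy--Widom distribution.

The main idea comes from Kuan's work \cite{K} on quantum random walks on quantum groups. In such a walk, which goes back to Biane \cite{Bi1} when $q=1$, a step consists of tensoring with a representation. Kuan takes as observables the central elements $C^{(n)}_q\in\mathcal{U}_q(\mathfrak{gl}_n)$ of \cite{GZ}, whose eigenvalues are the exponential statistics $\sum_i q^{2(\lambda_i-i+1)}$. He shows that a Poisson step sends $C^{(n)}_q$ to a linear combination of $C_q^{(1)},\ldots,C_q^{(n)}$. A question about the evolved state thereby becomes a question about the lower levels of the initial state. We extend this relation to an arbitrary step. It expresses $\E\sum_i q^{2(\kappa_i-i+1)}$ as a sum of non-negative terms, each involving the restrictions of $V_\lambda$ and of $V_\mu$ separately. These restrictions are determinantal \cite{P}. In \cite{K} the scaling $\log q\asymp N^{-1}$ detects global fluctuations. Here we take $\log q\asymp N^{-1/3}$, which detects the edge.

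One expectation does not determine a point process. The usual remedy, followed in \cite{A}, is to compute all joint moments of the exponential statistics. We use a different one. As $q\to\infty$, the sum above turns into a maximum over a level $a$ of the first row of $\lambda$ at level $a$ plus the first row of $\mu$ at the complementary level. This is a last passage formula. Its extension to several rows, together with the composition law of Dauvergne and Zhang \cite{DZ}, shows that any limit of the first rows of $\kappa$ weakly majorizes an Airy point process. The Casimir element shows that a strictly convex statistic has the same mean for both, so the two must be equal.

Several ingredients have precedents. The edge asymptotics of the correlation kernel for a single factor are due to \cite{P,DM}; we redo them because we need uniform bounds. Two independent Gelfand--Tsetlin patterns were combined by a max-plus formula in \cite{NST}, to study sums of GUE matrices. Our tail bound uses an auxiliary row of geometric variables, in the spirit of \cite{R,EJS}. We also note what is not proved here: the method says nothing about the bulk of \eqref{LR}, or about edges of gaps inside the support.

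The paper is organized as follows. Section \ref{Airy} defines the limit and states its composition law. Section \ref{Back} recalls the representation theory and defines the scaling constants. Section \ref{Walk} proves the identity for the Casimir elements, and Section \ref{LPP} proves the last passage inequalities. Section \ref{Asympt} contains the asymptotic analysis and the main theorem.

\section{The Airy line ensemble}\label{Airy}

The parabolic Airy line ensemble $\A=(\A_1>\A_2>\cdots)$ is a sequence of random continuous functions on $\R$ \cite{PS,CH}. For $\tau$ in any finite set, the points $(\tau,\A_i(\tau))$ form a determinantal process with kernel
\begin{multline}\label{AiryKernel}
\K_{\rm Ai}(\tau_1,\xi_1;\tau_2,\xi_2)=-1_{\tau_1>\tau_2}\frac{e^{-(\xi_1-\xi_2)^2/4(\tau_1-\tau_2)}}{\sqrt{4\pi(\tau_1-\tau_2)}}\\
+\frac1{(2\pi i)^2}\int_{A+i\R}d\omega\int_{-A+i\R}d\zeta\;\frac{e^{\omega^3/3+\tau_1\omega^2-\xi_1\omega}}{e^{\zeta^3/3+\tau_2\zeta^2-\xi_2\zeta}}\,\frac1{\omega-\zeta},
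\end{multline}
where $A>\max|\tau_j|$. The \textit{Airy point process} is $(\A_i(0))_{i\geq1}$. For $\gamma>0$ it satisfies \cite{O}
\begin{equation}\label{Laplace}
\Lambda(\gamma):=\E\sum_{i\geq 1} e^{\gamma\A_i(0)}=\int_\R e^{\gamma\xi}\K_{\rm Ai}(0,\xi;0,\xi)\,d\xi=\frac{e^{\gamma^3/12}}{2\sqrt\pi\,\gamma^{3/2}}.
\end{equation}
For $\beta>0$ put $\A^\beta_i(t)=\beta\A_i(t/\beta^2)$.

A \textit{$k$-array} is a family of reals $\bt=(t_{ij})_{1\leq j\leq i\leq k}$ with $t_{ij}\leq t_{i+1,j+1}\leq t_{i+1,j}$. Given functions $f_1,f_2,\ldots$, set
\begin{equation}\label{Weight}
f(\bt)=\sum_{i=1}^k\Big(f_i(t_{ii})+\sum_{j=1}^{i-1}\big(f_j(t_{ij})-f_j(t_{i,j+1})\big)\Big).
\end{equation}
This is the weight of $k$ disjoint paths. The $i$th path follows line $i$ until time $t_{ii}$, then follows line $j$ during $(t_{i,j+1},t_{ij}]$ for $j=i-1,\ldots,1$, and ends at time $t_{i1}$. Two $k$-arrays $\bt,\bt'$ are \textit{matched} if $t_{i1}+t'_{k+1-i,1}=0$ for all $i$.

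\begin{proposition}[Dauvergne--Zhang]\label{Compose}
Let $\A,\tilde\A$ be independent parabolic Airy line ensembles, and let $\beta_1,\beta_2>0$ satisfy $\beta_1^3+\beta_2^3=1$. Put $S_0=0$ and
$$
S_k=\sup\big\{\A^{\beta_1}(\bt)+\tilde\A^{\beta_2}(\bt'):\ \bt,\bt'\text{ are matched $k$-arrays}\big\}.
$$
Then $(S_k-S_{k-1})_{k\geq1}$ is distributed as the Airy point process.
\end{proposition}

\begin{proof}
This restates results of \cite{DZ} on the extended Airy sheet $\mathcal S(\mathbf x,\mathbf y)$. Here $\mathbf x,\mathbf y$ are weakly increasing $k$-tuples, and $\mathcal S$ is the scaling limit of $k$-path Brownian last passage values. Write $-\mathbf y=(-y_k,\ldots,-y_1)$ and $\mathcal S^\beta(\mathbf x,\mathbf y)=\beta\mathcal S(\beta^{-2}\mathbf x,\beta^{-2}\mathbf y)$. The following hold jointly in $k,\mathbf x,\mathbf y,\mathbf z$.

(i) $\mathcal S(\mathbf x,\mathbf y)$ and $\mathcal S(-\mathbf y,-\mathbf x)$ have the same law.

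(ii) For independent sheets, $\max_{\mathbf y}\big(\mathcal S^{\beta_1}(\mathbf x,\mathbf y)+\tilde{\mathcal S}^{\beta_2}(\mathbf y,\mathbf z)\big)$ is an extended Airy sheet.

(iii) $\mathcal S$ can be coupled with $\A$ so that $\mathcal S(0^k,\mathbf y)=\max\{\A(\bt):t_{i1}=y_i\text{ for all }i\}$.

To see that (iii) takes this form, recall that Brownian last passage values from the origin are unchanged when the Brownian motions are replaced by their melon \cite{DOV}. The lines of the melon are ordered and start at $0$, so it is optimal for the $i$th path to start on line $i$. The value is therefore the maximum of \eqref{Weight}. All entries of the array lie in $[y_1,y_k]$, so this formula passes to the limit.

By (i)--(iii), $(S_k)$ has the law of $(\mathcal S(0^k,0^k))$. The only array with all $t_{i1}=0$ is the zero array, so $\mathcal S(0^k,0^k)=\A_1(0)+\cdots+\A_k(0)$.
\end{proof}

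By continuity, the supremum defining $S_k$ may be taken over arrays with rational entries.

\section{Background Definitions}\label{Back}

\subsection{Representation theory}

Let $\GT_N$ be the set of signatures $\lambda=(\lambda_1\geq\cdots\geq\lambda_N)\in\Z^N$, and let $s_\lambda$ be the character of $V_\lambda$. A random signature $\lambda$ with finitely many values is determined by its normalized character
$$
\chi_\lambda(x_1,\ldots,x_N)=\E\big[s_\lambda(x_1,\ldots,x_N)/\dim V_\lambda\big].
$$
We write $\lambda\otimes\mu$ for the random signature with normalized character $\chi_\lambda\chi_\mu$. For deterministic $\lambda,\mu$ its law is \eqref{LR}.

Given $\lambda$, let $\lambda^{(1)},\ldots,\lambda^{(N)}=\lambda$ be a uniformly random Gelfand--Tsetlin pattern with top row $\lambda$. Thus $\lambda^{(n)}\in\GT_n$ and $\lambda^{(n)}_{i+1}\leq\lambda_i^{(n-1)}\leq\lambda_i^{(n)}$. The normalized character of $\lambda^{(n)}$ is $\chi_\lambda(x_1,\ldots,x_n,1,\ldots,1)$, so $\lambda^{(n)}$ describes the restriction to $U(n)$. In particular, $(\lambda\otimes\mu)^{(n)}$ has the law of $\lambda^{(n)}\otimes\mu^{(n)}$.

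Adding a constant to all entries of one factor adds the same constant to the product. In proofs we may therefore assume that all signatures are partitions.

\subsection{Tableaux}\label{Tab}

A pattern with top row $\lambda\in\GT_n$ is the same as a semistandard tableau of shape $\lambda$ with entries in $\{1,\ldots,n\}$. Row $i$ has $\lambda_i^{(a)}$ entries that are at most $a$. The word $w(T)$ of a tableau lists its rows from the last to the first, each from left to right. Let $\mathsf P(w)$ be the insertion tableau of a word $w$, and let $w^*$ be obtained by reversing $w$ and replacing each letter $a$ by $n+1-a$. We use three facts from \cite[Chapters 3, 5 and Appendix A.1]{F}.

(T1) If $\mathsf P(w)$ has shape $\kappa$, then $\kappa_1+\cdots+\kappa_k$ is the largest total length of $k$ disjoint weakly increasing subsequences of $w$.

(T2) Each tableau of shape $\kappa$ equals $\mathsf P(w(T)w(T'))$ for exactly $c_{\lambda\mu}^\kappa$ pairs $T,T'$ of shapes $\lambda,\mu$.

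(T3) The map $T\mapsto\mathsf P(w(T)^*)$ is an involution on the tableaux of a given shape.

\subsection{Limit shapes}\label{Shapes}

For $\lambda\in\GT_N$ put $\ell_i=\lambda_i-i$. For $s>0$, let $Z_\lambda(s)$ be the unique solution $x>\ell_1$ of $\sum_i(x-\ell_i)^{-1}=s$. Also put
$$
p(s)=\frac1{e^s-1},\qquad v(s)=-p'(s)=p(s)(1+p(s)).
$$
These are the mean and variance of a geometric variable with ratio $e^{-s}$.

A deterministic sequence $\lambda=\lambda(N)\in\GT_N$ is \textit{regular} if $\max_i|\lambda_i|=O(N)$ and $N^{-1}\sum_i\delta_{\ell_i/N}$ converges weakly to a measure $\m$ which is not Lebesgue measure on an interval. The density of $\m$ is automatically at most $1$. Define
$$
r=\limsup_{N\to\infty}\frac{\lambda_1}N,\qquad G(\zeta)=\int\frac{\m(dt)}{\zeta-t},\qquad \bar s=G(r+)\in(0,\infty].
$$
Let $z:(0,\bar s)\to(r,\infty)$ be the inverse function of $G$. Then $Z_\lambda/N\to z$ with all derivatives, locally uniformly on $(0,\bar s)$. Finally, put
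$$
\eta(s)=1+\frac{z'(s)}{v(s)},\qquad F(\zeta)=\frac1{e^{G(\zeta)}-1}.
$$

\begin{proposition}\label{Eta}
For a regular sequence, $F'>1$ and $F''<0$ on $(r,\infty)$. Moreover $0<\eta<1$ and $\eta'>0$ on $(0,\bar s)$, and $\eta(0+)=0$. If, for some $\epsilon>0$, the density of $\m$ lies between $\epsilon(r-t)$ and $1-\epsilon$ for $t\in(r-\epsilon,r)$, then $\eta(\bar s-)=1$.
\end{proposition}

\begin{proof}
Since the density is at most $1$, we have $-\pi<\operatorname{Im}G<0$ in the upper half-plane. So $F$ maps the upper half-plane to itself. It is real analytic on $(r,\infty)$, and $F(\zeta)=\zeta+O(1)$ at infinity. Hence
$$
F(\zeta)=\zeta-b-\int\frac{\nu(dt)}{\zeta-t}
$$
for a real $b$ and a finite measure $\nu$ on $(-\infty,r]$. If $\nu=0$ then $\m$ is Lebesgue measure on $[b-1,b]$, which is excluded. This gives $F'>1$ and $F''<0$. Differentiating $F(z(s))=p(s)$ gives $\eta(s)=1-1/F'(z(s))$, and the claims about $\eta$ follow.

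Now assume the density bounds. If $\bar s<\infty$, the lower bound gives $G'(r+)=-\infty$, so $z'(\bar s-)=0$. If $\bar s=\infty$, then $F(r+)=0$, while the upper bound gives $F(\zeta)\geq\mathrm{const}\cdot(\zeta-r)^{1-\epsilon}$ near $r$. So $F'(r+)=\infty$. In both cases $\eta(\bar s-)=1$.
\end{proof}

For signatures $\lambda^1,\ldots,\lambda^m\in\GT_N$ and real $n$, define
\begin{equation}\label{H}
H_n(s)=\sum_{j=1}^mZ_{\lambda^j}(s)-(mN-n)p(s).
\end{equation}
Suppose that the $\lambda^j$ are regular, with associated $z_j,\eta_j,\bar s_j$, and that $n/N\to\theta\in(0,1]$. Then $H_n'/N\to v\cdot(\sum_j\eta_j-\theta)$. Our hypothesis will be that this limit has a zero:
\begin{equation}\label{Edge}
\eta_1(g)+\cdots+\eta_m(g)=\theta\qquad\text{for some }0<g<\min_j\bar s_j.
\end{equation}
Such a $g$ is unique. By Proposition \ref{Eta}, it exists for every $\theta\in(0,1]$ if $m\geq2$ and each factor satisfies the density bounds stated there.

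Assume \eqref{Edge}, and fix a small closed interval $I$ around $g$. For large $N$, the function $H_n$ is strictly convex on $I$, with its minimum at a point $s_n\to g$. The centering and scale are
\begin{equation}\label{Constants}
\Ed(n)=\min_IH_n,\qquad \sigma(n)=\big(H_n''(s_n)/2\big)^{1/3},\qquad\text{so that}\quad \frac{\sigma(n)^3}N\to\frac{v(g)}2\sum_j\eta_j'(g).
\end{equation}
As a minimum of affine functions of $n$, the function $\Ed$ is concave on $\R$. Near $\theta N$ it satisfies $\Ed'(n)=p(s_n)$ and $\Ed''(n)=-v(s_n)^2/2\sigma(n)^3$.

Now split the factors into two nonempty groups, marked by subscripts $1$ and $2$. For every real $a$ we have $H_n=H_{1,a}+H_{2,n-a}$. There is a unique $a^*$ for which $s_n$ is a critical point of both summands. Put $b^*=n-a^*$, $\sigma_1=\sigma_1(a^*)$ and $\sigma_2=\sigma_2(b^*)$. Then
\begin{equation}\label{Split}
\Ed(n)=\Ed_1(a^*)+\Ed_2(b^*)=\max_a\big(\Ed_1(a)+\Ed_2(n-a)\big),\qquad\sigma(n)^3=\sigma_1^3+\sigma_2^3,
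\end{equation}
and for $d=o(N)$,
\begin{equation}\label{Parabola}
\Ed_1(a^*+d)+\Ed_2(b^*-d)=\Ed(n)-(1+o(1))\frac{v(g)^2d^2}4\big(\sigma_1^{-3}+\sigma_2^{-3}\big).
\end{equation}

We will also use the law of large numbers (\cite[Theorem 1.1]{BG1}; see also \cite{CNS}). In our coordinates it reads as follows. For regular $\lambda^1,\ldots,\lambda^m$ and $\kappa=\lambda^1\otimes\cdots\otimes\lambda^m$, the measure $N^{-1}\sum_i\delta_{(\kappa_i-i)/N}$ converges in probability to a deterministic limit. For small $s>0$, the inverse Cauchy transform of the limit is
\begin{equation}\label{LLN}
z_1(s)+\cdots+z_m(s)-(m-1)p(s).
\end{equation}

\section{Tensor Products as Quantum Random Walks}\label{Walk}

Let $Q=q^2>1$. For a random signature $\lambda\in\GT_N$ and $1\leq n\leq N$, put
$$
C_n(\lambda)=\E\sum_{i=1}^nQ^{\lambda_i^{(n)}-i+1},\qquad C_0(\lambda)=0.
$$
This is the normalized trace in $V_\lambda$ of the central element $C_q^{(n)}\in\mathcal U_q(\mathfrak{gl}_n)$ used in \cite{K}. Likewise, $C_n(\lambda\otimes\mu)$ is the normalized trace of its coproduct in $V_\lambda\otimes V_\mu$. The next proposition is the analog of \cite[Proposition 6.3]{K} for an arbitrary step $\mu$. We prove it with the difference operator that represents $C^{(n)}_q$ on characters \cite{EK}, written as a contour integral as in \cite{BC,A}.

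\begin{proposition}\label{Casimir}
For random signatures $\lambda,\mu\in\GT_N$ with finitely many values, and $1\leq n\leq N$,
\begin{equation}\label{Key}
C_n(\lambda\otimes\mu)=\sum_{\substack{a+b=n+1\\ a,b\geq1}}\big(C_a(\lambda)-C_{a-1}(\lambda)\big)\big(C_b(\mu)-Q^{-1}C_{b-1}(\mu)\big).
\end{equation}
The two factors in each term lie in $[0,C_a(\lambda)]$ and $[0,C_b(\mu)]$ respectively.
\end{proposition}

\begin{proof}
Let $T_i$ replace $x_i$ by $Qx_i$. By the bialternant formula, the operator
$$
\mathcal D=\sum_{i=1}^n\prod_{j\neq i}\frac{Qx_i-x_j}{x_i-x_j}\,T_i
$$
multiplies $s_\nu(x_1,\ldots,x_n)$ by $\sum_iQ^{\nu_i+n-i}$. So $C_n(\lambda)$ is the value at $x_1=\cdots=x_n=1$ of $Q^{1-n}\mathcal D\chi_\lambda(x_1,\ldots,x_n,1,\ldots,1)$.

Write $\chi_\lambda=\Pi(\pi_1,\ldots,\pi_N)$, where $\Pi$ is a polynomial and $\pi_k=\sum_i(x_i^k-1)$. The same formula holds after some of the variables are set to $1$. The operator $T_i$ adds $(Q^k-1)x_i^k$ to $\pi_k$. Put
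$$
\phi_\lambda(y)=\Pi\big((Q-1)y,\ldots,(Q^N-1)y^N\big).
$$
Write $\mathcal D$ as a sum of residues at $y=x_i$ and let all $x_i\to1$. This gives
$$
C_n(\lambda)=\frac{Q^{1-n}}{Q-1}\oint\Big(\frac{Qy-1}{y-1}\Big)^n\phi_\lambda(y)\frac{dy}{2\pi i\,y},
$$
over a small circle around $1$. The substitution $y=\frac{Q-w}{Q(1-w)}$ turns this into
\begin{equation}\label{Coefficient}
C_n(\lambda)=[w^{n-1}]\,\frac{\phi_\lambda}{(1-w)(1-w/Q)}.
\end{equation}
For $\lambda\otimes\mu$ we may use the product of the two polynomials $\Pi$, and hence $\phi_\lambda\phi_\mu$. Now
$$
\frac{\phi_\lambda\phi_\mu}{(1-w)(1-w/Q)}=\frac{\phi_\lambda}{1-w/Q}\cdot\frac{\phi_\mu}{1-w}.
$$
By \eqref{Coefficient}, the coefficients of $w^{a-1}$ and $w^{b-1}$ in these two series are the two factors in \eqref{Key}. The last claim holds because $\lambda_i^{(a)}\geq\lambda_i^{(a-1)}$ implies $C_a\geq C_{a-1}\geq0$.
\end{proof}

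\begin{remark}
The step in \cite{K} has character $e^{t\sum(x_i-1)}$. It corresponds to
$$
\phi=e^{t(q^2-1)}\exp\Big(t(q-q^{-1})^2\frac w{1-w}\Big),
$$
whose Taylor coefficients for $k\geq 1$ are the numbers $A_k(t)$ of \cite[Proposition 6.3]{K}.
\end{remark}

\section{Connections to last passage percolation}\label{LPP}

\subsection{A lower bound for the first rows}

As $Q\to\infty$, the leading exponent in \eqref{Key} is a maximum over $a$. The next proposition gives the lower bound in the corresponding pathwise formula, for any number of rows.

\begin{proposition}\label{Lower}
Let $\lambda,\mu\in\GT_N$ and $n\leq N$. Take independent uniform patterns with these top rows, and put $f_i(a)=\lambda_i^{(a)}$ and $\tilde f_i(b)=\mu_i^{(b)}$. On the same probability space there is a signature $\kappa$, distributed as $(\lambda\otimes\mu)^{(n)}$, such that
$$
\kappa_1+\cdots+\kappa_k\geq f(\mathbf a)+\tilde f(\mathbf b)
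$$
for all $k$-arrays $\mathbf a,\mathbf b$ with entries in $\{k,\ldots,n\}$ that satisfy $a_{i1}+b_{k+1-i,1}=n$ for all $i$.
\end{proposition}

\begin{proof}
Let $T,\tilde T$ be the tableaux formed by the first $n$ levels of the two patterns, and let $\kappa$ be the shape of $\mathsf P(w(T)w(\tilde T)^*)$. Given $\lambda^{(n)}$ and $\mu^{(n)}$, the tableaux $T$ and $\mathsf P(w(\tilde T)^*)$ are independent and uniform, by (T3). The insertion tableau of a concatenation depends only on the insertion tableaux of its two parts. So $\kappa$ has the required law, by (T2).

For each $i\leq k$, select from $T$ the entries of row $i$ that are at most $a_{ii}$. For each $j<i$, also select the entries of row $j$ that lie in $(a_{i,j+1},a_{ij}]$. This gives a weakly increasing subsequence of $w(T)$ with letters at most $a_{i1}$. The $k$ subsequences are disjoint because $a_{ij}\leq a_{i+1,j+1}$, and their total length is $f(\mathbf a)$.

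In the same way we get $k$ disjoint weakly increasing subsequences of $w(\tilde T)^*$, of total length $\tilde f(\mathbf b)$. The one with index $k+1-i$ has letters larger than $n-b_{k+1-i,1}=a_{i1}$. Append it to the $i$th subsequence of $w(T)$, and apply (T1).
\end{proof}

\subsection{An upper bound for exponential moments}

The following estimate needs no regularity. It loses a power of $N$, and will be used only for tails.

\begin{proposition}\label{Tail}
Fix $m$ and $M$. Let $\lambda^1,\ldots,\lambda^m\in\GT_N$ have entries bounded by $MN$ in absolute value, and let $\kappa=\lambda^1\otimes\cdots\otimes\lambda^m$. If $1\leq n\leq N$, $1/M\leq s-c<s\leq M$ and $Q=e^c$, then
$$
\E\, e^{c\kappa_1^{(n)}}\leq C_n(\kappa)\leq O(N^{4m})\exp\int_{s-c}^sH_n(u)\,du.
$$
The implied constant depends only on $m$ and $M$.
\end{proposition}

\begin{proof}
The first inequality is clear. For the second, first let $m=1$ and $\lambda=\lambda^1$. Let $T$ be a uniform tableau of shape $\lambda$, and let $\xi_1,\ldots,\xi_N$ be independent geometric variables with ratio $e^{-s}$, independent of $T$. Let $\nu$ be the shape of $\mathsf P(w(T)1^{\xi_1}\cdots N^{\xi_N})$. By (T1) we have $\nu_1\geq\lambda_1^{(n)}+\xi_{n+1}+\cdots+\xi_N$. Since $\E e^{c\xi_j}=\exp\int_{s-c}^sp$, it follows that
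\begin{equation}\label{Aux}
\E\,e^{c\lambda_1^{(n)}}\leq\exp\Big(-(N-n)\int_{s-c}^sp(u)\,du\Big)\,\E\,e^{c\nu_1}.
\end{equation}

By (T2) and the Pieri rule, the law of $\nu$ is proportional to $e^{-s|\nu|}\dim V_\nu$ on the set $\nu_1\geq\lambda_1\geq\nu_2\geq\cdots\geq\nu_N\geq\lambda_N$. Condition on $\nu_2,\ldots,\nu_N$. By the Weyl dimension formula, $y=\nu_1$ then has weight $e^{-sy}\prod_{j\geq2}(y-\nu_j+j-1)$ on the integers $y>\ell_1$. Put $P(y)=\prod_{j=1}^N(y-\ell_j)$. By interlacing, the product over $j\geq2$ lies between $P(y)/(y-\ell_N)$ and $P(y)$.

Let $\Psi(u)=\max_{y>\ell_1}(\log P(y)-uy)$, with $y$ real. The maximum is attained at $Z_\lambda(u)\leq\ell_1+N/u$, and $\Psi'=-Z_\lambda$. The single term $y=\lceil Z_\lambda(s)\rceil$ shows that the total weight is at least $\mathrm{const}\cdot N^{-1}e^{\Psi(s)}$. On the other hand,
$$
\sum_{y>\ell_1}e^{-(s-c)y}P(y)\leq O(N)\,e^{\Psi(s-c)},
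$$
because the terms decrease geometrically for $y\geq\ell_1+2N/(s-c)$. So $\E e^{c\nu_1}\leq O(N^2)\exp\int_{s-c}^sZ_\lambda$. Combining this with \eqref{Aux} and $C_n(\lambda)\leq N\,\E e^{c\lambda_1^{(n)}}$ proves the case $m=1$.

For larger $m$ we use induction. Proposition \ref{Casimir} gives $C_n(\lambda\otimes\mu)\leq\sum_{a+b=n+1}C_a(\lambda)C_b(\mu)$. In each term the two functions $H$ add up to $H_n+p$, and $p$ is bounded on $[1/M,M]$.
\end{proof}

\section{Asymptotic Airy Fluctuations}\label{Asympt}

We begin with a single factor. The kernel limit behind part (1) below is known \cite{P,DM}. Part (2) is the input for \eqref{Key}.

\begin{proposition}\label{One}
Let $\lambda$ be regular, let $0<g<\bar s$, and let $a=a(N)$ be real with $a/N\to\eta(g)$. Write $\Ed=\Ed(a)$, $\sigma=\sigma(a)$, $p=p(s_a)$ and $v=v(s_a)$, as defined in Section \ref{Shapes} with $m=1$.

(1) Let $\tau_1,\ldots,\tau_d$ be distinct, and let $n_j=a+2\sigma^2\tau_j/v+O(1)$ be integers. Then, jointly for finitely many $i$ and $j$,
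$$
\frac{\lambda_i^{(n_j)}-\Ed-p\,(n_j-a)}\sigma\Longrightarrow\A_i(\tau_j).
$$

(2) If $a$ is an integer, $Q=e^c$ and $c\sigma\to\gamma\in(0,\infty)$, then
$$
C_a(\lambda)\sim e^{c\Ed}\Lambda(\gamma),\qquad C_a(\lambda)-C_{a-1}(\lambda)\sim cp\,e^{c\Ed}\Lambda(\gamma).
$$
\end{proposition}

\begin{proof}
\textit{Step 1: exact formulas.} Put $P(w)=\prod_i(w-\ell_i)$ and $\Phi_{x,n}(w)=P(w)/(w-x+1)_{N-n}$, where $(y)_k=y(y+1)\cdots(y+k-1)$. By \cite[Theorem 5.1]{P}, the points $(\lambda_i^{(n)}-i,n)$ with $n<N$ form a determinantal process with kernel
\begin{multline}\label{Petrov}
\K(x_1,n_1;x_2,n_2)=-1_{n_1>n_2}1_{x_1\geq x_2}\binom{x_1-x_2+n_1-n_2-1}{n_1-n_2-1}\\
+\frac{(N-n_1)!}{(N-n_2-1)!}\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\Phi_{x_1,n_1}(w)}{\Phi_{x_2,n_2}(z)}\,\frac{dz\,dw}{(w-x_1)(z-x_2+N-n_2)(w-z)}.
\end{multline}
Both contours are counterclockwise. The $z$ contour surrounds those $\ell_i$ that are at least $x_2$ and no others, and the $w$ contour is a large circle.

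Let $h(x,n)$ be the number of points on level $n$ that are at least $x$. A direct computation gives
$$
\frac{\Phi_{x,n}(w)}{\Phi_{x,n}(z)}-\frac{\Phi_{x+1,n}(w)}{\Phi_{x+1,n}(z)}=\frac{\Phi_{x,n}(w)}{\Phi_{x,n}(z)}\,\frac{(N-n)(w-z)}{(w-x)(z-x+N-n)},
$$
and $1/\Phi_{x+1,n}(z)$ has no pole at $z=x$. So the sum of $\K(y,n;y,n)$ over $y\geq x$ telescopes, and $\E h(x,n)$ is the double integral of $(2\pi i)^{-2}\Phi_{x,n}(w)/\big(\Phi_{x,n}(z)(w-z)^2\big)$. Subtracting the same formula at level $n-1$ gives
\begin{equation}\label{Lozenge}
\E\big[h(x,n)-h(x,n-1)\big]=\frac1{(2\pi i)^2}\oint\!\!\oint\frac{\Phi_{x,n}(w)}{\Phi_{x,n}(z)}\,\frac{dz\,dw}{(w-x+N-n+1)(w-z)}.
\end{equation}

In Steps 2 and 3 we write
$$
n=a+2\sigma^2\tau/v,\qquad x=\Ed+p\,(n-a)+\sigma\xi,
$$
and assume that $\tau$ is bounded and $|\xi|\leq\log^2N$. Put $w_0=Z_\lambda(s_a)$, so that $w_0-x=p\,(N-n)-\sigma\xi$.

\textit{Step 2: global contours.} Let $k=1-\eta(g)$, $z_c=z(g)$, $x_c=z_c-kp(g)$ and $J=(x_c-k,x_c)$. Define
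$$
u(\zeta)=\int\log|\zeta-t|\,\m(dt)-\int_J\log|\zeta-t|\,dt.
$$
This function is continuous on $\C$ and invariant under conjugation. It tends to $+\infty$ at infinity, since $k<1$. It is harmonic off $\R$, and hence nowhere locally constant. It is subharmonic off $\bar J$. Since the density of $\m$ is at most $1$, it is superharmonic off $\R\setminus J$.

For real $\zeta>\max(r,x_c)$, the derivative $u'(\zeta)=\log(1+1/F(\zeta))-\log(1+k/(\zeta-x_c))$ is a smooth positive multiple of $\zeta-kF(\zeta)-x_c$. The latter function has a double zero at $z_c$, because $kF'(z_c)=1$, and its second derivative is positive by Proposition \ref{Eta}. So $u>u(z_c)$ on $(z_c,\infty)$. Near $z_c$, the difference $u(\zeta)-u(z_c)$ is a positive multiple of $\operatorname{Re}(\zeta-z_c)^3$, up to $O(|\zeta-z_c|^4)$.

Consider the component of $\{u<u(z_c)\}$ that contains a short segment leaving $z_c$ in the direction $e^{i\pi/3}$. It is bounded, so $u$ attains its minimum over it. By the minimum principle this happens at a point $y_1\in\R\setminus J$, and $y_1<z_c$. Moving $y_1$ slightly, we may assume $y_1\notin\bar J$. Using the symmetry of $u$, we find a simple polygonal arc in the upper half-plane from $z_c$ to $y_1$ which starts in the direction $e^{i\pi/3}$, ends vertically, and satisfies $u<u(z_c)$ except at $z_c$. Together with its conjugate it forms a Jordan curve $\Gamma_w$.

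The component of $\{u>u(z_c)\}$ that leaves $z_c$ in the direction $e^{2\pi i/3}$ lies inside $\Gamma_w$. By the maximum principle it contains a point of $\bar J$, and hence a point $y_2\in J$. In particular $y_1<x_c-k$. As before we get a symmetric Jordan curve $\Gamma_z$ inside $\Gamma_w$. It passes through $z_c$ and $y_2$, and satisfies $u>u(z_c)$ except at $z_c$.

We have $x/N\to x_c$ and $(N-n)/N\to k$. In \eqref{Petrov} and \eqref{Lozenge}, the poles at the points $\ell_i\in(x-N+n,x)$ are cancelled by the Pochhammer symbol. Also $\ell_1<Nz_c$. So we may use $N\Gamma_z$ and $N\Gamma_w$ as contours, once they are separated near $Nz_c$ as in Step 3. We shift their left crossings of $\R$ to half-integers. Now
$$
N^{-1}\log|\Phi_{x,n}(N\zeta)/\Phi_{x,n}(w_0)|\longrightarrow u(\zeta)-u(z_c),
$$
uniformly for bounded $\zeta$ with $\operatorname{dist}(N\zeta,\Z)\geq\frac12$. Indeed, the zeros and poles are simple and lie in $\Z$, so those within $\epsilon N$ of $N\zeta$ contribute $O(\epsilon\log\epsilon^{-1})+o(1)$. Therefore, for any $\delta>0$, the ratios $\Phi_{x,n}(w)/\Phi_{x,n}(w_0)$ and $\Phi_{x,n}(w_0)/\Phi_{x,n}(z)$ are exponentially small in $N$ on the parts of the contours at distance at least $\delta N$ from $Nz_c$.

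\textit{Step 3: local contours.} For $|w-w_0|\leq2\delta N$ with $\delta$ small,
$$
(\log\Phi_{x,n})'(w)=\sum_i\frac1{w-\ell_i}-\log\Big(1+\frac{N-n}{w-x}\Big)+O(N^{-1}).
$$
Put $B=N-a$ and $W=w-w_0$. We have $Z_\lambda'(s_a)=-Bv$ and $H_a(s)=\Ed+\sigma^3(s-s_a)^2+O(N|s-s_a|^3)$. Using these, the leading terms of the Taylor expansion of the right side are
$$
\frac{\sigma^3W^2}{(Bv)^3}+\frac{(n-a)W}{vB^2}-\frac{\sigma\xi}{vB}.
$$
Substituting $W=Bv\omega/\sigma$ and integrating gives
\begin{equation}\label{Taylor}
\log\frac{\Phi_{x,n}(w)}{\Phi_{x,n}(w_0)}=\frac{\omega^3}3+\tau\omega^2-\xi\omega+O\big(N^{-1/3}(|\omega|^4+\log^4N)\big).
\end{equation}

Fix $A>0$ with $A\geq2|\tau|$. Let $\Gamma_A$ consist of the segment $A+i[-\log^2N,\log^2N]$ and the two rays leaving its ends in the directions $e^{\pm i\pi/3}$. Within distance $\delta N$ of $w_0$, use the contours
$$
w=w_0+Bv\omega/\sigma,\quad\omega\in\Gamma_A,\qquad\qquad z=w_0+Bv\zeta/\sigma,\quad\zeta\in-\Gamma_A,
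$$
joined to those of Step 2 by segments of length $o(N)$.

On the vertical segment, the error in \eqref{Taylor} is $o(1)$ and the real part of \eqref{Taylor} is at most $-A\xi-\frac A2(\operatorname{Im}\omega)^2+O(1)$. On the rays, write $\omega=\alpha+i\beta$. Then $\beta^2\geq3\alpha^2$, so $\operatorname{Re}\omega^3/3\leq-\frac89\alpha\beta^2$. Also $|\tau\operatorname{Re}\omega^2|\leq\frac12\alpha\beta^2$ and $|\xi|\alpha=o(\alpha\beta^2)$. The error term is at most $\frac1{10}\alpha\beta^2$ if $\delta$ is small and $N$ is large. Indeed, either $|\beta|\leq2\log^2N$, or $|\beta|\leq4\alpha$ and $|\beta|=O(\delta N^{1/3})$. So on the rays the real part of \eqref{Taylor} is at most $-\frac A4\log^4N$. The same bounds hold for $\Phi_{x,n}(w_0)/\Phi_{x,n}(z)$. All other factors in the integrals are polynomially bounded. Hence only the vertical segments contribute, up to an error $O(e^{-\frac A8\log^4N})$.

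On the vertical segments, $w-x\sim pB$, while $z-x+N-n$ and $w-x+N-n+1$ are both asymptotic to $(1+p)B$. Put $\rho(x,n)=(N-n)!\,\Phi_{x,n}(w_0)$, and multiply \eqref{Petrov} by $\sigma\rho(x_2,n_2)/\rho(x_1,n_1)$. Since $v=p(1+p)$, the second term converges to the double integral in \eqref{AiryKernel}, uniformly for bounded $\xi_1,\xi_2$.

For the first term, note that $\rho(x,n)=P(w_0)/\binom{w_0-x+N-n}{N-n}$. For bounded $\xi_1,\xi_2$, Stirling's formula gives
$$
\rho(x_2,n_2)/\rho(x_1,n_1)\sim e^{-s_a(x_1-x_2)}(1-e^{-s_a})^{n_1-n_2}.
$$
So the first term becomes $-\sigma(1+o(1))$ times the probability that $n_1-n_2$ independent geometric variables with ratio $e^{-s_a}$ add up to $x_1-x_2$. By the local central limit theorem it converges to the first term of \eqref{AiryKernel}.

In the same way, for $\tau=0$ and bounded $\xi$, the quantity \eqref{Lozenge} multiplied by $\sigma/p$ converges to $\K_{\rm Ai}(0,\xi;0,\xi)$. Finally, for all $|\xi|\leq\log^2N$, both $\K(x,n;x,n)$ and \eqref{Lozenge} are
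\begin{equation}\label{Bound}
O_A\big(\sigma^{-1}e^{-2A\xi}\big).
\end{equation}

\textit{Step 4: conclusion.} For $|s-s_a|=O(N^{-1/3})$ we have $H_n(s)=\Ed+p\,(n-a)+O(N^{1/3})$. So Proposition \ref{Tail} and Markov's inequality give, for each fixed $\gamma'>0$ and all $\xi$,
\begin{equation}\label{Far}
\PP\big(\lambda_1^{(n)}\geq x\big)=O\big(N^4e^{-\gamma'\xi}\big).
\end{equation}
The kernel convergence shows that the rescaled point processes on the levels $n_j$ converge jointly on bounded sets. By \eqref{Bound} and \eqref{Far}, no points escape to $+\infty$. The limit has infinitely many points on each level, so the largest points converge. This proves (1).

For (2), take $n=a$ and write
$$
C_a=\sum_xQ^{x+1}\K(x,a;x,a),\qquad C_a-C_{a-1}=(Q-1)\sum_xQ^x\,\E\big[h(x,a)-h(x,a-1)\big].
$$
By interlacing, both $\K(x,a;x,a)$ and the last expectation lie between $0$ and $\PP(\lambda_1^{(a)}\geq x)$. So the terms with $\xi<-\log^2N$ are negligible. So are the terms with $\xi>\log^2N$, by \eqref{Far} with $\gamma'=2\gamma$. For the remaining terms, use \eqref{Bound} with $A=\gamma$ when $\xi\geq0$ and with $A=\gamma/4$ when $\xi<0$. Dominated convergence and \eqref{Laplace} now give (2).
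\end{proof}

We now insert these asymptotics into the identity for the Casimir elements.

\begin{proposition}\label{Moment}
Let $\lambda,\mu$ be regular, let $n\leq N$ be integers with $n/N\to\theta$, and assume \eqref{Edge}. Write $\Ed=\Ed(n)$ and $\sigma=\sigma(n)$, and take $Q=e^c$ with $c=1/\sigma$. Then
$$
e^{-c\Ed}\,C_n(\lambda\otimes\mu)\longrightarrow\Lambda(1).
$$
\end{proposition}

\begin{proof}
Use the notation of \eqref{Split}, with $\lambda$ and $\mu$ as the two groups. Put $p=p(g)$, $v=v(g)$ and $\beta_j=\lim\sigma_j/\sigma$, so that $\beta_1^3+\beta_2^3=1$. In \eqref{Key}, write $a=a^*+d$ and $b=b^*-d+1$.

First let $|d|>N^{2/3}\log^2N$. Bound the term by $C_a(\lambda)C_b(\mu)$. Put $\epsilon=\operatorname{sign}(d)N^{-1/3}\log N$, and apply Proposition \ref{Tail} with $s=s_n+\epsilon$ for $\lambda$ and $s=s_n-\epsilon$ for $\mu$. We have $H_{1,a}=H_{1,a^*}+d\,p(\cdot)$ and $H_{2,b}=H_{2,b^*}-(d-1)p(\cdot)$. Both $H_{1,a^*}$ and $H_{2,b^*}$ are critical at $s_n$, and $p'=-v<0$. So the term is at most
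$$
\exp\big(c\Ed+O(\log^2N)-cv|d\epsilon|\big).
$$
Since $c|d\epsilon|\geq\mathrm{const}\cdot\log^3N$, these terms add up to $o(e^{c\Ed})$.

Now let $|d|\leq N^{2/3}\log^2N$. Proposition \ref{One}(2) holds along every sequence of such $d$, and hence uniformly in $d$. It gives
\begin{align*}
C_a(\lambda)-C_{a-1}(\lambda)&\sim cp\,e^{c\Ed_1(a)}\Lambda(\beta_1),\\
C_b(\mu)-Q^{-1}C_{b-1}(\mu)&\sim c(1+p)\,e^{c\Ed_2(b)}\Lambda(\beta_2).
\end{align*}
Also $\Ed_2(b)=\Ed_2(b^*-d)+O(1)$. By \eqref{Parabola}, the sum of these terms is asymptotic to
\begin{align*}
&e^{c\Ed}c^2v\,\Lambda(\beta_1)\Lambda(\beta_2)\int_\R\exp\Big(-\frac{c^4v^2y^2}{4\beta_1^3\beta_2^3}\Big)dy\\
&\qquad\qquad=e^{c\Ed}\cdot2\sqrt\pi\,(\beta_1\beta_2)^{3/2}\Lambda(\beta_1)\Lambda(\beta_2).
\end{align*}
By \eqref{Laplace}, this equals $e^{c\Ed}\Lambda(1)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{Main}
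Let $m\geq1$ and let $\lambda^1,\ldots,\lambda^m$ be regular sequences of signatures. Let $n\leq N$ be integers with $n/N\to\theta\in(0,1]$, and assume \eqref{Edge}. Let $\kappa=(\lambda^1\otimes\cdots\otimes\lambda^m)^{(n)}$, and define $\Ed(n)$ and $\sigma(n)$ by \eqref{H} and \eqref{Constants}. Then, as $N\to\infty$,
$$
\Big(\frac{\kappa_i-\Ed(n)}{\sigma(n)}\Big)_{i\geq1}\Longrightarrow\big(\A_i(0)\big)_{i\geq1}
$$
in the sense of finite-dimensional distributions. The case $m=2$, $n=N$ is the measure \eqref{LR}.
\end{theorem}

\begin{proof}
The case $m=1$ is Proposition \ref{One}(1).

\textit{Two factors.} Keep the notation of Proposition \ref{Moment}, and use the coupling of Proposition \ref{Lower}. Put $X_i^N=(\kappa_i-i+1-\Ed)/\sigma$. For real $t$, let $d(t)$ be $2\sigma^2t/v(s_n)$ rounded toward zero, and set
$$
a(t)=\lfloor a^*\rfloor+d(t),\qquad b(t)=n-\lfloor a^*\rfloor+d(t).
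$$
These functions are weakly increasing, and $a(t)+b(-t)=n$. Applied entrywise to matched $k$-arrays $\bt,\bt'$, they give arrays that satisfy the conditions of Proposition \ref{Lower} for large $N$. So
$$
X_1^N+\cdots+X_k^N\geq Y^N(\bt,\bt')-o(1),\qquad Y^N(\bt,\bt'):=\frac{f(a(\bt))+\tilde f(b(\bt'))-k\Ed}\sigma.
$$
Apply Proposition \ref{One}(1) to $\lambda$ at level $a^*$ and to $\mu$ at level $b^*$. The slope is $p(s_n)$ in both cases, so the linear terms cancel in $Y^N$. Hence
$$
Y^N(\bt,\bt')\Longrightarrow\A^{\beta_1}(\bt)+\tilde\A^{\beta_2}(\bt'),
$$
jointly over all matched arrays with rational entries, where $\A$ and $\tilde\A$ are independent. Proposition \ref{Moment} says that
\begin{equation}\label{Mean}
\E\sum_ie^{X_i^N}\longrightarrow\Lambda(1).
\end{equation}

By \eqref{Mean}, each $X_i^N$ is tight from above. By the lower bounds on partial sums, it is then also tight from below. Pass to a subsequence along which all the $X_i^N$ and all the $Y^N$ with rational arguments converge jointly in law, and let $X_i$ be the limit of $X_i^N$. Take the supremum over arrays and apply Proposition \ref{Compose}. We obtain an Airy point process $\alpha_1>\alpha_2>\cdots$, on the same probability space, such that
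$$
D_k:=\sum_{i=1}^k(X_i-\alpha_i)\geq0\qquad\text{for all }k.
$$
The numbers $e^{\alpha_i}$ are positive and decreasing, so summation by parts gives
$$
\sum_{i=1}^ke^{\alpha_i}(X_i-\alpha_i)=e^{\alpha_k}D_k+\sum_{i=1}^{k-1}(e^{\alpha_i}-e^{\alpha_{i+1}})D_i\geq0.
$$
Let $\psi(y)=e^y-1-y$, which is positive for $y\neq0$. Then
$$
\sum_{i=1}^ke^{X_i}\geq\sum_{i=1}^ke^{\alpha_i}+\sum_{i=1}^ke^{\alpha_i}\psi(X_i-\alpha_i).
$$
Take expectations and let $k\to\infty$. The left side is at most $\Lambda(1)$, by \eqref{Mean} and Fatou's lemma. The first sum on the right tends to $\Lambda(1)$, by \eqref{Laplace}. Therefore $\psi(X_i-\alpha_i)=0$ almost surely for every $i$. So every subsequential limit is the Airy point process, and the case $m=2$ is proved.

\textit{More factors.} Let $m\geq3$, and assume the theorem for $m-1$ factors. Put $\nu=\lambda^1\otimes\cdots\otimes\lambda^{m-1}$. We will apply the two-factor case to $\nu$ and $\lambda^m$, conditionally on $\nu$. Use the notation of \eqref{Split}, with $\lambda^1,\ldots,\lambda^{m-1}$ as the first group.

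We first check that $\nu$ satisfies the hypotheses. Put $\theta'=\sum_{j<m}\eta_j(g)$, so that $\theta'<\theta\leq1$. The function $\hat z=\sum_{j<m}z_j-(m-2)p$ has derivative $v\cdot(\sum_{j<m}\eta_j-1)$. So it is strictly decreasing on $(0,g']$ for some $g'$ slightly larger than $g$. Apply Proposition \ref{Tail} at level $N$, with $s=g'$ and $c=g'-g$. It shows that there is $r'<\hat z(g)$ such that $\PP(\nu_1>r'N)$ is exponentially small.

By the law of large numbers, the empirical measure of $\nu$ converges in probability. The limit is supported in $(-\infty,r']$. By \eqref{LLN} and analytic continuation, its inverse Cauchy transform equals $\hat z$ on $(0,g]$ and slightly beyond. Put the signatures $\nu$ for all $N$ on one probability space. Every subsequence then has a further subsequence along which, almost surely, $\nu$ is regular, with $\bar s>g$ and with $\eta=\sum_{j<m}\eta_j$ near $g$. It suffices to argue along such a subsequence.

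Let $\Ed_\nu$ be the random centering function of the single signature $\nu$. By the two-factor case and \eqref{Split}, the theorem holds with $\Ed(n)$ replaced by
$$
\max_a\varphi_\nu(a),\qquad\text{where}\quad\varphi_\nu(a)=\Ed_\nu(a)+\Ed_2(n-a).
$$
The scale needs no correction, since by \eqref{Constants} its leading order depends only on the limit shapes. It remains to prove that $\max\varphi_\nu=\Ed(n)+o(N^{1/3})$ in probability.

Let $a$ be integers with $a/N\to\theta'$, and put $\Delta=(\Ed_\nu(a)-\Ed_1(a))/\sigma_1$. Conditionally on $\nu$, the variable $(\nu_1^{(a)}-\Ed_\nu(a))/\sigma_1$ converges to $\A_1(0)$, by the one-factor case. Unconditionally, $(\nu_1^{(a)}-\Ed_1(a))/\sigma_1$ has the same limit, by the induction hypothesis. Comparing characteristic functions gives
$$
\E e^{iy\Delta}\cdot\E e^{iy\A_1(0)}\longrightarrow\E e^{iy\A_1(0)}\qquad\text{for all }y\in\R.
$$
So $\E e^{iy\Delta}\to1$ for $y$ near $0$, which implies $\Delta\to0$ in probability.

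Fix $\epsilon>0$, and apply this at the integers nearest to $a^*$ and $a^*\pm\epsilon N^{2/3}$. By \eqref{Parabola}, there is a constant $L>0$, independent of $\epsilon$, with the following property. Up to errors that are $o(N^{1/3})$ in probability, $\varphi_\nu$ equals $\Ed(n)$ at the middle point and $\Ed(n)-L\epsilon^2N^{1/3}$ at the two outer points. Since $\varphi_\nu$ is concave,
$$
\Ed(n)-o(N^{1/3})\leq\max\varphi_\nu\leq\Ed(n)+L\epsilon^2N^{1/3}+o(N^{1/3})
$$
with probability tending to $1$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{example}
Let $\lambda=\mu=(N-1,\ldots,1,0)$ and $n=N$. Then $\m$ has density $\frac12$ on $[-1,1]$, and $Z_\lambda(s)=N\coth s+O(1)$. So $\eta(s)=\tanh^2(s/2)$, and \eqref{Edge} holds with $e^g=3+2\sqrt2$. This gives $\Ed(N)=(\frac12+\sqrt2)N+O(1)$ and $\sigma(N)^3\sim2^{-7/2}N$, as stated in the introduction.
\end{example}

\begin{remark}
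Condition \eqref{Edge} cannot simply be dropped. If $\lambda_1=\lambda_i$ and $\mu_1=\mu_{N+1-i}$ for some $i$, then $\kappa_1=\lambda_1+\mu_1$ in every component of $V_\lambda\otimes V_\mu$, so the first row does not fluctuate at all. The result for the last rows of $\kappa$ follows by applying Theorem \ref{Main} to the dual representations.
\end{remark}

\begin{thebibliography}{DOV}

\bibitem[A]{A} A. Ahn, Airy point process via supersymmetric lifts, \textit{Probab. Math. Phys.} 3 (2022).

\bibitem[Bi1]{Bi1} P. Biane, Quantum random walk on the dual of $SU(n)$, \textit{Probab. Theory Related Fields} 89 (1991).

\bibitem[Bi2]{Bi2} P. Biane, Representations of unitary groups and free convolution, \textit{Publ. Res. Inst. Math. Sci.} 31 (1995).

\bibitem[BC]{BC} A. Borodin and I. Corwin, Macdonald processes, \textit{Probab. Theory Related Fields} 158 (2014).

\bibitem[BG1]{BG1} A. Bufetov and V. Gorin, Representations of classical Lie groups and quantized free convolution, \textit{Geom. Funct. Anal.} 25 (2015).

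\bibitem[BG2]{BG2} A. Bufetov and V. Gorin, Fluctuations of particle systems determined by Schur generating functions, \textit{Adv. Math.} 338 (2018).

\bibitem[CL]{CL} Z. Che and B. Landon, Local spectral statistics of the addition of random matrices, \textit{Probab. Theory Related Fields} 175 (2019).

\bibitem[CNS]{CNS} B. Collins, J. Novak and P. \'Sniady, Semiclassical asymptotics of $GL_N(\C)$ tensor products and quantum random matrices, \textit{Selecta Math.} 24 (2018).

\bibitem[CH]{CH} I. Corwin and A. Hammond, Brownian Gibbs property for Airy line ensembles, \textit{Invent. Math.} 195 (2014).

\bibitem[DOV]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, The directed landscape, \textit{Acta Math.} 229 (2022).

\bibitem[DZ]{DZ} D. Dauvergne and L. Zhang, Disjoint optimizers and the directed landscape, \textit{Mem. Amer. Math. Soc.} 303 (2024).

\bibitem[DM]{DM} E. Duse and A. Metcalfe, Universal edge fluctuations of discrete interlaced particle systems, \textit{Ann. Math. Blaise Pascal} 25 (2018).

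\bibitem[EJS]{EJS} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, Right-tail moderate deviations in the exponential last-passage percolation, preprint (2020).

\bibitem[EK]{EK} P. Etingof and A. Kirillov, Jr., Macdonald's polynomials and representations of quantum groups, \textit{Math. Res. Lett.} 1 (1994).

\bibitem[F]{F} W. Fulton, \textit{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[G]{G} V. Gorin, Bulk universality for random lozenge tilings near straight boundaries and for tensor products, \textit{Comm. Math. Phys.} 354 (2017).

\bibitem[GZB]{GZ} M. D. Gould, R. B. Zhang and A. J. Bracken, Generalized Gel'fand invariants and characteristic identities for quantum groups, \textit{J. Math. Phys.} 32 (1991).

\bibitem[JP]{JP} H. C. Ji and J. Park, Tracy--Widom limit for free sum of random matrices, \textit{Ann. Probab.} 53 (2025).

\bibitem[K]{K} J. Kuan, A (2+1)-dimensional Gaussian field as fluctuations of quantum random walks on quantum groups, arXiv:1601.04402.

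\bibitem[NST]{NST} H. Narayanan, S. Sheffield and T. Tao, Sums of GUE matrices and concentration of hives from correlation decay of eigengaps, \textit{Probab. Theory Related Fields} 190 (2024).

\bibitem[O]{O} A. Okounkov, Generating functions for intersection numbers on moduli spaces of curves, \textit{Int. Math. Res. Not.} (2002).

\bibitem[P]{P} L. Petrov, Asymptotics of random lozenge tilings via Gelfand--Tsetlin schemes, \textit{Probab. Theory Related Fields} 160 (2014).

\bibitem[PS]{PS} M. Pr\"ahofer and H. Spohn, Scale invariance of the PNG droplet and the Airy process, \textit{J. Stat. Phys.} 108 (2002).

\bibitem[R]{R} E. Rains, A mean identity for longest increasing subsequence problems, preprint (2000).

\end{thebibliography}

\end{document}
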